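\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A criterion for the CLT for Markov processes]{A necessary and sufficient condition for the central limit theorem for Markov processes with a Wasserstein spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{X_t,\,t\ge0\}$ be a Markov process on a Polish space with a spectral gap in the Wasserstein metric, and let $\psi$ be a Lipschitz observable. Komorowski and Walczuk proved the central limit theorem for $\int_0^T\psi(X_t)dt$ under two hypotheses on moments of order $2+\delta$. We assume only that $|\psi|\sqrt{\log(e+|\psi|)}$ is integrable with respect to the invariant measure. We show that on the scale $\sqrt T$ the law of the functional forgets the initial distribution, and we obtain a dichotomy. If the approximating martingale is square integrable in equilibrium, the central limit theorem holds for every initial distribution. Otherwise the normalized functional is not tight for any initial distribution. An example shows that the weight $\sqrt{\log}$ cannot be replaced by one of smaller order.
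\end{abstract}

\maketitle

\section{Introduction}

Let $\{X_t,\,t\ge0\}$ be a Markov process on a Polish metric space $(E,\rho)$, with transition semigroup $\{P^t,\,t\ge0\}$ and an invariant probability measure $\mu_*$. Given an observable $\psi:E\to\bbR$ with mean $v_*=\int\psi\,d\mu_*$, consider the additive functional
\begin{equation}\label{ST}
S_T:=\int_0^T[\psi(X_t)-v_*]\,dt .
\end{equation}
We ask exactly when $S_T/\sqrt T$ is asymptotically normal, and whether the answer can depend on the law of $X_0$. The processes we consider have a spectral gap in the Wasserstein metric $d_1$, that is,
\begin{equation}\label{gap}
d_1(\mu P^t,\nu P^t)\le \hat c\,e^{-\gamma t}d_1(\mu,\nu),\qquad t\ge0 .
\end{equation}
This class contains dissipative stochastic equations and the two dimensional stochastic Navier--Stokes system \cite{HM}. Its members need not be irreducible, and the law of $X_t$ may stay singular with respect to $\mu_*$ at all times.

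For stationary processes the standard tool is the martingale approximation of Gordin \cite{Go}. Komorowski and Walczuk \cite[Theorem 2.1]{KW} adapted it to non-stationary processes satisfying \eqref{gap}. They proved the central limit theorem for Lipschitz $\psi$ under two moment hypotheses: the transition probabilities have locally bounded moments of order $2+\delta$, and the moments of $X_t$ of that order are bounded in time.

A discrete time counterpart was obtained by Gulgowski, Hille, Szarek and Ziemla\'nska \cite{GHSZ}; for iterated random Lipschitz maps see the earlier paper \cite{HH}. Czapla, Horbacz and Wojew\'odka-\'Sci\k{a}\.zko \cite{CHW} replaced \eqref{gap} by mixing in the bounded Lipschitz distance together with a Lyapunov condition, for bounded observables. Jin \cite{Jin} treats chains with subgeometric rates, started from $\mu_*$-almost every point. In the contractive case that result requires a second moment of $\mu_*$. Brown \cite{Br} considers stationary processes and Lipschitz $\psi\in L^p(\mu_*)$, $p>2$. General criteria for the theorem to hold from almost every starting point can be found in \cite{DMP}. These results give sufficient conditions, and they concern square integrable observables.

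Necessary and sufficient conditions are known in other settings. Gou\"ezel \cite{Gou} found them for Gibbs--Markov maps. Brown, Rosenthal and Zhou \cite{BRZ}, extending a result of Chen \cite{Chen}, have recently treated stationary, irreducible and aperiodic chains. For such chains tightness of the normalized sums, the central limit theorem, and solvability of the Poisson equation with square integrable martingale differences are all equivalent. Their argument relies on Harris recurrence.

In this article we prove such a criterion under \eqref{gap}, for all initial laws at once, see Theorem \ref{main}. The moment hypotheses of \cite{KW} are replaced by
\begin{equation}\label{LlogL}
\int|\psi|\sqrt{\log(e+|\psi|)}\,d\mu_*<+\infty .
\end{equation}
Under this condition every limit theorem for $S_T$ with a normalization of order at least $\sqrt T$, Gaussian or not, holds either for all initial laws or for none. The central limit theorem holds if and only if Gordin's martingale is square integrable in equilibrium. One might expect this to follow from \eqref{gap} alone. It does not, and Theorem \ref{sharp} shows that the weight in \eqref{LlogL} is optimal.

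We end with a description of the proof. The difficulty comes from the combination of continuous time with $\hat c>1$. Estimate \eqref{gap} compares the laws of two copies of the process at one instant, and iterating it along a partition into $k$ intervals costs a factor $\hat c^{\,k}$. So it yields no useful coupling of trajectories, and it controls the Feynman--Kac semigroup only for bounded potentials. We embed the unbounded potential $i\theta\psi$, after a cut-off, in a family of potentials that is analytic in a strip. On one edge of the strip the potentials are small in the supremum norm. In the whole strip their real parts are small enough for Khas'minskii's lemma \cite{Kh} to apply. The three lines theorem, used as in Stein's interpolation of analytic families \cite{St}, then shows that the characteristic function of $S_T$ is close to a H\"older continuous function of the starting point. The exponent is only a large multiple of $1/T$, but this suffices, because \eqref{gap} brings two copies of the process exponentially close. This is done in Section \ref{sec4}. In Section \ref{sec5} we deduce the central limit theorem and its converse. The converse uses a version of Ottaviani's inequality and an argument of Esseen and Janson \cite{EJ}. Section \ref{sec6} contains the example.

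\section{Preliminaries and the statement of the main result}

\subsection{Notation}
The metric space $(E,\rho)$ is complete and separable. For a real or complex function $f$ on $E$ we write $\|f\|_\infty$ for its supremum norm, $\|f\|_L$ for its Lipschitz constant, and $\la\mu,f\ra:=\int f\,d\mu$. The truncation of a real function at level $K$ is $[f]_K:=\max\{-K,\min\{f,K\}\}$. Let $\cP$ be the set of Borel probability measures on $E$, and $\cP_p$ the set of those with a finite moment of order $p$. The set $\cP_1$ is complete in the Wasserstein metric
$$
d_1(\mu,\nu):=\sup_{\|f\|_L\le1}|\la\mu,f\ra-\la\nu,f\ra| ,
$$
see \cite[Chapter 6]{V}. The supremum is the same over real and over complex $f$.

We work with a time homogeneous Markov family $\{X_t,\,t\ge0\}$, $\{\bbP_x,\,x\in E\}$, equipped with its natural filtration and the time shifts. For $\mu\in\cP$ let $\bbP_\mu:=\int\bbP_x\,\mu(dx)$, and let $\bbE_\mu$ be the corresponding expectation. The law of $X_t$ under $\bbP_\mu$ is $\mu P^t$. Random variables $Y_T$ are called \emph{tight as $T\to+\infty$} if
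$$
\lim_{R\to+\infty}\limsup_{T\to+\infty}\bbP[|Y_T|>R]=0 .
$$

\subsection{Statement of the results}
We make two hypotheses about the process:
\begin{itemize}
\item[H0)] it is progressively measurable (for instance, its paths are right continuous),
\item[H1)] $\mu P^t\in\cP_1$ for all $\mu\in\cP_1$, $t\ge0$, and there are $\hat c\ge1$, $\gamma>0$ such that \eqref{gap} holds for all $\mu,\nu\in\cP_1$.
\end{itemize}
The first one gives a meaning to \eqref{ST}. The second is the spectral gap hypothesis of \cite{KW}. As recalled in Section \ref{sec3}, it implies that there is a unique invariant probability measure $\mu_*$, and $\mu_*\in\cP_1$. We write $\bbP_*$, $\bbE_*$ for $\bbP_{\mu_*}$, $\bbE_{\mu_*}$. About the observable we assume that
\begin{itemize}
\item[H2)] $\psi:E\to\bbR$ is Lipschitz and satisfies \eqref{LlogL}.
\end{itemize}
For any Lipschitz $\psi$ define the corrector and Gordin's martingale by
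$$
\chi:=\int_0^\infty(P^t\psi-v_*)\,dt,\qquad M_T:=\chi(X_T)-\chi(X_0)+S_T,
$$
and put
$$
\sigma^2:=\bbE_*M_1^2\in[0,+\infty].
$$

\begin{thm}\label{main}
Assume H0)--H2). Then the following hold.
\begin{enumerate}
\item[1)] (loss of memory) For every $\mu\in\cP$ and $R>0$,
\begin{equation}\label{forget}
\lim_{T\to+\infty}\sup_{|\xi|\le R}\left|\bbE_\mu e^{i\xi S_T/\sqrt T}-\bbE_*e^{i\xi S_T/\sqrt T}\right|=0 .
\end{equation}
In particular, let $a_T\in\bbR$ and $\liminf_{T\to+\infty}b_T/\sqrt T>0$. If $(S_T-a_T)/b_T$ is tight as $T\to+\infty$ for one initial law, then it is tight for all of them. If it converges in law for one initial law, then it converges for all of them, to the same limit.
\item[2)] (the central limit theorem) If $\sigma^2<+\infty$, then for every $\mu\in\cP$ the law of $S_T/\sqrt T$ under $\bbP_\mu$ converges weakly to the centered normal law with variance $\sigma^2$.
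\item[3)] (the converse) If $(S_T-a_T)/\sqrt T$ is tight as $T\to+\infty$ under $\bbP_\mu$, for some $\mu\in\cP$ and some $a_T\in\bbR$, then $\sigma^2<+\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Assume H0) and H1), and let $\psi$ be Lipschitz. Then $\sigma^2<+\infty$, and the central limit theorem holds for every initial law, in each of the following cases:
\begin{enumerate}
\item[a)] $\mu_*\in\cP_2$; in this case $\sigma^2=2\la\mu_*,(\psi-v_*)\chi\ra$,
\item[b)] $\la\mu_*,\psi^2\log(e+|\psi|)\ra<+\infty$.
\end{enumerate}
\end{cor}

The next result shows that the integrability condition in H2) cannot be relaxed.

\begin{thm}\label{sharp}
Let $g:[0,+\infty)\to[0,+\infty)$ be continuous and non-decreasing, with $g(u)=o(\sqrt{\log u})$ as $u\to+\infty$. There exist a process satisfying H0) and H1), a Lipschitz observable $\psi$ and a point $x_0\in E$ such that
$$
\la\mu_*,|\psi|g(|\psi|)\ra<+\infty,\qquad\sigma^2=1,
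$$
and $S_T/\sqrt T$ is asymptotically standard normal under $\bbP_*$, but is not tight under $\bbP_{x_0}$.
\end{thm}

{\bf Remark 1.} By Fatou's lemma the hypotheses of \cite{KW} imply that $\mu_*\in\cP_{2+\delta}$. So case a) of Corollary \ref{cor} contains the central limit theorem of that paper, with the same variance. Under H0)--H2) the second moment of $S_T$ may be infinite, which is why $\sigma^2$ is defined through the martingale. The condition in case b) is the one familiar from exponentially strongly mixing sequences \cite{DMR}.

{\bf Remark 2.} Theorem \ref{sharp} shows that \eqref{LlogL} is optimal for parts 1) and 2) of Theorem \ref{main}, and hence for the dichotomy. We do not claim that it is optimal for part 3) taken alone.

\section{Consequences of hypotheses H0) and H1)}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} we assume, with no loss of generality, that $v_*=0$ and $\|\psi\|_L\le1$.

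We first recall some basic facts, cf. \cite[Sections 3--5]{KW}. For large $t_0$ the map $\mu\mapsto\mu P^{t_0}$ is a strict contraction of $\cP_1$, so it has a unique fixed point $\mu_*$. Each $\mu_*P^t$ is also a fixed point, so $\mu_*$ is invariant. By H1), for every complex Lipschitz $f$ and $\mu\in\cP_1$,
\begin{equation}\label{lip}
\begin{aligned}
\|P^tf\|_L&\le\hat ce^{-\gamma t}\|f\|_L,\\
|\la\mu P^t,f\ra-\la\mu_*,f\ra|&\le\hat ce^{-\gamma t}\|f\|_L\,d_1(\mu,\mu_*).
\end{aligned}
\end{equation}
Thus $\delta_xP^t\to\mu_*$ weakly for every $x$, and there is no other invariant probability measure. Since Lipschitz functions are dense in $L^1(\mu_*)$, we have $P^tf\to\la\mu_*,f\ra$ in $L^1(\mu_*)$ for every integrable $f$. Therefore the unit time shift is mixing, and in particular ergodic, under $\bbP_*$.

It follows from \eqref{lip} that $\chi$ is well defined and Lipschitz, and that $\chi-P^t\chi=\int_0^tP^r\psi\,dr$. Hence $\{M_t,\,t\ge0\}$ is a martingale under $\bbP_\mu$ for $\mu\in\cP_1$. Applying \eqref{lip} to $|\psi|$ and $|\chi|$ we get, for such $\mu$,
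\begin{equation}\label{L1}
\bbE_\mu|S_t|\le t\la\mu_*,|\psi|\ra+\frac{\hat c}{\gamma}d_1(\mu,\mu_*),\qquad\sup_{t\ge0}\bbE_\mu|S_t-M_t|<+\infty .
\end{equation}

The first lemma deals with small bounded potentials.

\begin{lemma}\label{bounded}
Let $V,F:E\to\bbC$ be bounded and Lipschitz, with $\|V\|_\infty\le\gamma/(2\hat c)$, and let
$$
u_t(x):=\bbE_x\left[\exp\left\{\int_0^tV(X_r)dr\right\}F(X_t)\right].
$$
If $\|u_t\|_\infty\le2$ for all $t\in[0,h]$, then
$$
\|u_h\|_L\le\hat ce^{-\gamma h/2}\|F\|_L+\frac{4\hat c}{\gamma}\|V\|_L .
$$
\end{lemma}

\begin{proof}
The Markov property gives Duhamel's formula
$$
u_t=P^tF+\int_0^tP^{t-r}(Vu_r)\,dr .
$$
Iterating it we represent $u_t$ as a series whose $k$-th term is at most $C^{k+1}t^k/k!$ in the norm $\|\cdot\|_\infty+\|\cdot\|_L$. So $\|u_t\|_L$ is locally bounded in $t$. By \eqref{lip}, for $t\le h$,
$$
\|u_t\|_L\le\hat ce^{-\gamma t}\|F\|_L+\int_0^te^{-\gamma(t-r)}\left(\frac\gamma2\|u_r\|_L+2\hat c\|V\|_L\right)dr .
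$$
By Gronwall's lemma $\|u_t\|_L$ is dominated by the solution of $y'=-\gamma y/2+2\hat c\|V\|_L$, $y(0)=\hat c\|F\|_L$. This gives the claim.
\end{proof}

The second lemma makes an unbounded potential exponentially integrable, by switching it off where its resolvent is large. It combines the maximum principle of potential theory with Khas'minskii's argument \cite{Kh}. Let
$$
\kappa(u):=\min\{1,(2-12u)^+\},
$$
so that $\kappa(u)=1$ for $u\le1/12$ and $\kappa(u)=0$ for $u\ge1/6$.

\begin{lemma}\label{cutoff}
Let $\lambda:E\to[0,+\infty)$ be Lipschitz, $h>0$, and $U:=\int_0^\infty e^{-t/h}P^t\lambda\,dt$. Then, for every $x\in E$,
\begin{gather}
\bbE_x\exp\left\{\int_0^h\kappa(U(X_t))\lambda(X_t)\,dt\right\}\le2,\label{khas}\\
\bbP_x\left[\int_0^h[1-\kappa(U(X_t))]\,dt>0\right]\le12e\,U(x).\label{maximal}
\end{gather}
\end{lemma}

\begin{proof}
Fix $x$ and a Borel set $A\subset E$. Let $\tau$ be the essential infimum, with respect to the Lebesgue measure, of the set $\{t\in[0,h]:X_t\in A\}$, with $\tau=+\infty$ if this set is null. For a sequence $t_1,t_2,\ldots$ in $[0,h]$ put
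$$
\tau_k:=\min\{t_j:\ j\le k,\ X_{t_j}\in A\},\qquad\min\emptyset:=+\infty .
$$
If the $t_j$ are drawn independently and uniformly, then for each trajectory $\tau_k\downarrow\tau$ almost surely. By Fubini's theorem we can fix a deterministic sequence for which $\tau_k\downarrow\tau$, $\bbP_x$-a.s. Each $\tau_k$ is a stopping time with finitely many values, so
\begin{equation}\label{stop}
\bbE_x\int_{\tau_k}^\infty e^{-t/h}\lambda(X_t)\,dt=\bbE_x\left[e^{-\tau_k/h}U(X_{\tau_k}),\ \tau_k<+\infty\right].
\end{equation}

Take $A=\{U>1/12\}$. The left side of \eqref{stop} is at most $U(x)$, and the right side is at least $\bbP_x[\tau_k<+\infty]/(12e)$. Letting $k\to+\infty$ we get \eqref{maximal}.

Now take $A=\{U<1/6\}$. The right side of \eqref{stop} is at most $1/6$, and $\kappa(U(X_t))=0$ for almost all $t<\min\{\tau,h\}$. So the integral $I$ in the exponent in \eqref{khas} satisfies $\bbE_xI\le e/6<1/2$, for every $x$. Write $I^k/k!$ as an integral over $0<r_1<\cdots<r_k<h$ and apply the Markov property at $r_{k-1},\ldots,r_1$. This gives $\bbE_xI^k/k!\le2^{-k}$, and \eqref{khas} follows by summation.
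\end{proof}

\section{Proof of part 1) of Theorem \ref{main}}\label{sec4}

In this section $C$ denotes constants that depend only on $\hat c$, $\gamma$ and $\la\mu_*,|\psi|\ra$. Let $\theta_0:=\min\{1,\gamma/(16\hat c)\}$. For $0<\theta\le\theta_0$ put
$$
K:=\frac{\gamma}{4\hat c\,\theta},\qquad m(\theta):=\int_{\{|\psi|>K\}}|\psi|\sqrt{\log(e+|\psi|)}\,d\mu_* .
$$
The function $m$ is non-decreasing, and by H2) it tends to $0$ as $\theta\to0+$. We prove the following quantitative form of \eqref{forget}.

\begin{prop}\label{quant}
For all $T>0$, $0<|\theta|\le\theta_0$ and $\mu\in\cP_1$,
\begin{equation}\label{est}
\left|\bbE_\mu e^{i\theta S_T}-\bbE_*e^{i\theta S_T}\right|\le C\left\{\left[|\theta|\sqrt T\,m(|\theta|)\right]^{1/2}+|\theta|^{1/2}+|\theta|\,d_1(\mu,\mu_*)\right\}.
\end{equation}
\end{prop}

The proposition gives \eqref{forget} for $\mu=\delta_x$. The case of an arbitrary $\mu\in\cP$ follows by integration over $x$ and bounded convergence. By \eqref{forget}, the difference between the characteristic functions of $(S_T-a_T)/b_T$ for two initial laws tends to $0$ locally uniformly. Both convergence in law and tightness are preserved under such a perturbation, the latter because it is equivalent to asymptotic equicontinuity of the characteristic functions at $0$. Thus part 1) follows from Proposition \ref{quant}. By complex conjugation it suffices to consider $\theta>0$.

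\subsection{An analytic family of potentials}
Fix $\alpha\in(0,1/2]$ and put
$$
\ell(y):=\log(e+|y|),\qquad\eta(y):=\sqrt{\alpha\ell(y)},\qquad N:=e^{1/\alpha}-e .
$$
Then $\eta(y)\le1$ exactly when $|y|\le N$. For $|y|\le N$, and $s$ in the strip $\Sigma:=\{s\in\bbC:-\alpha/2\le\re s\le1\}$, define $G(0,s):=0$ and, if $y\ne0$,
$$
G(y,s):=\frac{2\theta|y|\eta(y)}{1-\zeta(y,s)},\qquad\zeta(y,s):=\left[1+2i\eta(y)\sgn y\right]e^{s\ell(y)} .
$$

\begin{lemma}\label{family}
The function $G$ is bounded and continuous on $[-N,N]\times\Sigma$, and analytic in $s$ in the interior of $\Sigma$. Moreover:
\begin{enumerate}
\item[i)] $G(y,0)=i\theta y$,
\item[ii)] $\re G(y,s)\le\theta|y|\eta(y)$ for all $s\in\Sigma$,
\item[iii)] if $\re s=1$, then $|G(y,s)|\le4\theta$, and $G(\cdot,s)$ is Lipschitz with constant $6\theta(1+|s|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Sigma$ we have $|\zeta|^2\ge(1+4\eta^2)e^{-\eta^2}$. By concavity $\log(1+4u)\ge u\log5$ for $u\in[0,1]$. Since $\alpha\le\eta^2\le1$, we get $|\zeta|^2\ge(5/e)^\alpha>1$. This proves boundedness, continuity and analyticity. It also proves ii), because $\re\,(1-\zeta)^{-1}<1/2$ when $|\zeta|>1$. Statement i) follows by substitution.

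Let $\re s=1$. Then $|\zeta|\ge e+|y|$ and $|1-\zeta|\ge|\zeta|/2$, so $|G|\le4\theta$. For $y>0$ we have $y\ell'\le1$ and $0\le\eta'\le\ell'/2$. Hence $0\le(y\eta)'\le3/2$ and $|\partial_y\zeta|\le(1+|s|)\ell'|\zeta|$. Therefore
$$
|\partial_yG|\le\frac{3\theta}{|1-\zeta|}+\frac{2\theta(1+|s|)|\zeta|}{|1-\zeta|^2}\le\frac{14\theta(1+|s|)}{|\zeta|}\le6\theta(1+|s|).
$$
The case $y<0$ is the same, and $G$ is continuous at $y=0$.
\end{proof}

\subsection{The estimate on a single time interval}

\begin{lemma}\label{window}
Let $0<\theta\le\theta_0$, $\alpha\in(0,1/2]$ and $h>0$. Suppose that $F:E\to\bbC$ satisfies $\|F\|_\infty\le1$ and $\|F\|_L\le e^{\gamma h/2}$. Then there is $\tilde F:E\to\bbC$, with $\|\tilde F\|_\infty\le1$ and $\|\tilde F\|_L\le e^{\gamma h/4}$, such that for every $\nu\in\cP_1$
\begin{multline}\label{win}
\int\left|\bbE_x\left[e^{i\theta S_h}F(X_h)\right]-\tilde F(x)\right|\nu(dx)\\
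\le C\left\{\theta h\sqrt\alpha\,m(\theta)+e^{-\gamma\alpha h/12}+\theta\,d_1(\nu,\mu_*)\right\}.
\end{multline}
\end{lemma}

\begin{proof}
\emph{Step 1: the cut-off.} Let $\varphi:=\psi-[\psi]_K$, which is $1$-Lipschitz, and
$$
\lambda:=\theta|\varphi|\min\{1,\eta(\varphi)\}.
$$
Then $\|\lambda\|_L\le2\theta$ and $\la\mu_*,\lambda\ra\le\theta\sqrt\alpha\,m(\theta)$. Let $U$ be as in Lemma \ref{cutoff}. By \eqref{lip} we have $\|U\|_L\le2\hat c\theta/\gamma$. Since $\la\mu_*,U\ra=h\la\mu_*,\lambda\ra$, it follows that
\begin{equation}\label{nuU}
\la\nu,U\ra\le\theta h\sqrt\alpha\,m(\theta)+C\theta\,d_1(\nu,\mu_*).
\end{equation}
For $s\in\Sigma$ and $t\in[0,h]$ define
\begin{gather*}
V_s:=i\theta[\psi]_K+\kappa(U)\,G([\varphi]_N,s),\\
u_t^s(x):=\bbE_x\left[\exp\left\{\int_0^tV_s(X_r)dr\right\}F(X_t)\right],
\end{gather*}
and write $u:=u_h^0$. By Lemma \ref{family} i), $V_0=i\theta([\psi]_K+\kappa(U)[\varphi]_N)$. This potential is purely imaginary, so $|u|\le1$. At points where $\kappa(U)=1$ we have
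$$
|i\theta\psi-V_0|=\theta(|\varphi|-N)^+\le\lambda .
$$
Using \eqref{maximal} and the bound $\bbE_x\int_0^h\lambda(X_t)dt\le eU(x)$ we obtain
\begin{equation}\label{step1}
\left|\bbE_x\left[e^{i\theta S_h}F(X_h)\right]-u(x)\right|\le25e\,U(x).
\end{equation}

\emph{Step 2: interpolation.} By Lemma \ref{family} ii), $\re V_s\le\kappa(U)\lambda$. So \eqref{khas} gives
\begin{equation}\label{two}
\|u_t^s\|_\infty\le2,\qquad s\in\Sigma,\ t\in[0,h].
\end{equation}
If $\re s=1$, then Lemma \ref{family} iii) yields
$$
\|V_s\|_\infty\le\theta K+4\theta\le\frac\gamma{2\hat c},\qquad\|V_s\|_L\le C(1+|s|).
$$
By Lemma \ref{bounded} and the assumption on $\|F\|_L$, we get $\|u_h^s\|_L\le C|2+s|$ on this line. Fix $x,x'\in E$. The function
$$
\Phi(s):=\frac{u_h^s(x)-u_h^s(x')}{2+s}
$$
is continuous on $\Sigma$ and analytic in its interior, because the potentials $V_s$ are uniformly bounded. By \eqref{two} we have $|\Phi|\le4$ on $\Sigma$, and $|\Phi|\le C\rho(x,x')$ on the line $\re s=1$. The three lines theorem at $s=0$ gives
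\begin{equation}\label{holder}
|u(x)-u(x')|\le C\rho(x,x')^\beta,\qquad\beta:=\frac\alpha{2+\alpha}\ge\frac\alpha3 .
\end{equation}

\emph{Step 3: Lipschitz approximation.} Let $b:=e^{\gamma h/4}/2$. We use \eqref{holder} when $\rho(x,x')\le2/b$, and the bound $|u|\le1$ otherwise. This gives
$$
|u(x)-u(x')|\le\varepsilon+b\rho(x,x')\quad\text{for all }x,x',\qquad\varepsilon:=Ce^{-\gamma\alpha h/12}.
$$
If $v$ is the real or the imaginary part of $u$, then $x\mapsto\inf_{x'}[v(x')+b\rho(x,x')]$ is $b$-Lipschitz and lies between $v-\varepsilon$ and $v$. Take these two functions as the real and imaginary parts of a complex function, and compose it with the nearest point projection onto the closed unit disc. The result $\tilde F$ satisfies $\|\tilde F\|_\infty\le1$, $\|\tilde F\|_L\le2b$ and $\|\tilde F-u\|_\infty\le2\varepsilon$. Together with \eqref{step1} and \eqref{nuU} this proves \eqref{win}.
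\end{proof}

\subsection{Proof of Proposition \ref{quant}}
Write $d:=d_1(\mu,\mu_*)$ and $h_j:=2^{-j}T$. Let $J\ge0$ be the smallest integer such that $h_J<2\theta^{-1/2}$. Then $h_j\ge\theta^{-1/2}\ge1$ for $1\le j\le J$. For these $j$ put
$$
\delta_j:=\theta\sqrt{h_j}\,m(\theta),\qquad\alpha_j:=\min\left\{\frac12,\frac1{h_j\delta_j}\right\},
$$
with $\alpha_j=1/2$ if $\delta_j=0$. Then
\begin{equation}\label{choice}
\theta h_j\sqrt{\alpha_j}\,m(\theta)\le\sqrt{\delta_j},\qquad e^{-\gamma\alpha_jh_j/12}\le C\left(\sqrt{\delta_j}+h_j^{-1}\right).
\end{equation}

Let $F_0:=1$. For $1\le j\le J$ let $F_j$ be the function $\tilde F$ given by Lemma \ref{window} for $F=F_{j-1}$, $h=h_j$ and $\alpha=\alpha_j$. The lemma applies at each stage, since $\|F_{j-1}\|_L\le e^{\gamma h_{j-1}/4}=e^{\gamma h_j/2}$. The functions $F_j$ do not depend on $\mu$. Set
$$
I_j:=\bbE_\mu\left[e^{i\theta S_{h_j}}F_j(X_{h_j})\right],
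$$
so that $I_0=\bbE_\mu e^{i\theta S_T}$. Apply the Markov property at time $h_j$, then \eqref{win} with $\nu=\mu P^{h_j}$, and then \eqref{choice}. We get
$$
|I_{j-1}-I_j|\le C\left(\sqrt{\delta_j}+h_j^{-1}+\theta e^{-\gamma h_j}d\right).
$$
Summation over $j$ gives
$$
|I_0-I_J|\le C\left\{\left[\theta\sqrt T\,m(\theta)\right]^{1/2}+\theta^{1/2}+\theta d\right\}.
$$
Finally, by \eqref{lip} and \eqref{L1},
$$
|I_J-\la\mu_*,F_J\ra|\le\theta\,\bbE_\mu|S_{h_J}|+\hat ce^{-\gamma h_J}\|F_J\|_L\,d\le C(\theta^{1/2}+\theta d).
$$
Here we used that $\|F_J\|_L=0$ if $J=0$, and that $e^{-3\gamma h_J/4}\le Ch_J^{-2}\le C\theta$ if $J\ge1$. Thus $|\bbE_\mu e^{i\theta S_T}-\la\mu_*,F_J\ra|$ is bounded by the right side of \eqref{est}. The same bound holds with $\mu_*$ in place of $\mu$, and \eqref{est} follows from the triangle inequality.\qed

\section{Proofs of parts 2) and 3) of Theorem \ref{main}}\label{sec5}

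Under $\bbP_*$ the random variables $Z_n:=M_n-M_{n-1}$, $n\ge1$, form a stationary and ergodic sequence of martingale differences, and $\bbE_*Z_1^2=\sigma^2$.

\subsection{Proof of part 2)}\label{stationary}
By the theorem of Billingsley \cite{Bi} and Ibragimov \cite{Ib}, the partial sums of a stationary ergodic sequence of martingale differences with variance $\sigma^2<+\infty$, divided by $\sqrt n$, converge in law to $N(0,\sigma^2)$. By \eqref{L1} and stationarity, $S_T-M_{\lfloor T\rfloor}$ is bounded in $L^1(\bbP_*)$. So $S_T/\sqrt T$ has the same limit under $\bbP_*$. Up to this point \eqref{LlogL} has not been used. Part 1) now extends the convergence to every initial law.\qed

\subsection{Proof of part 3)}
By part 1), $(S_T-a_T)/\sqrt T$ is tight under $\bbP_*$.

\subsubsection*{Removing the centering}
Choose $R$ and $T_0$ such that $\bbP_*[|S_T-a_T|>R\sqrt T]\le1/4$ for $T\ge T_0$. Both $S_T$ and $S_{2T}-S_T$ have the law of $S_T$, so $|a_{2T}-2a_T|\le4R\sqrt T$ for $T\ge T_0$. By the ergodic theorem $S_T/T\to0$, hence $a_T/T\to0$. Therefore
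$$
\frac{|a_T|}T\le\sum_{k\ge0}\frac{|a_{2^{k+1}T}-2a_{2^kT}|}{2^{k+1}T}=O(T^{-1/2}).
$$
Together with \eqref{L1} this shows that the family $\{S_t/(1+\sqrt t),\,t\ge0\}$ is tight under $\bbP_*$.

\subsubsection*{A bound that is uniform in the starting point}
For $c,D>0$ let
$$
B_D:=\{x\in E:\ d_1(\delta_x,\mu_*)\le cD\}.
$$
We claim that there are $c>0$ and $D_0$ such that
\begin{equation}\label{uniform}
\bbP_x[|S_t|>D/4]\le1/4\qquad\text{for }D\ge D_0,\ x\in B_D,\ 0\le t\le cD^2 .
\end{equation}
Indeed, let $|\theta|\le8/D$, $t\le cD^2$ and $x\in B_D$. Then
$$
|\theta S_t|\le8\left(D^{-1}+\sqrt c\right)\frac{|S_t|}{1+\sqrt t}.
$$
If $c$ is small and $D_0$ is large, tightness gives $|1-\bbE_*e^{i\theta S_t}|\le1/16$, and \eqref{est} gives $|\bbE_xe^{i\theta S_t}-\bbE_*e^{i\theta S_t}|\le1/16$. Now \eqref{uniform} follows from the standard inequality
$$
\bbP[|Y|>2/r]\le\frac1r\int_{-r}^r\left(1-\re\bbE e^{i\theta Y}\right)d\theta,
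$$
applied with $r=8/D$.

\subsubsection*{Counting large increments}
Fix an integer $n\ge1$ and $D\ge\max\{D_0,\sqrt{n/c}\}$. Let $k:=\lfloor cD^2/n\rfloor$, so that $k\ge cD^2/(2n)$. Let $\tau$ be the first $j\ge0$ such that $X_{jn}\in B_D$ and $|S_{jn}|>D/2$. For $x\in B_D$, the Markov property at time $\tau n$ and two applications of \eqref{uniform} give
$$
\tfrac34\,\bbP_x[\tau\le k]\le\bbP_x[|S_{kn}|>D/4]\le\tfrac14 .
$$
Call an index $j\in\{1,\ldots,k\}$ \emph{large} if
$$
X_{(j-1)n}\in B_D,\qquad X_{jn}\in B_D,\qquad|S_{jn}-S_{(j-1)n}|>D .
$$
If there is a large index, then $\tau\le k$. So from any $x\in B_D$ a large index occurs with probability at most $1/3$. The same holds from any $x\in E$, as we see by waiting for the first visit of the chain $\{X_{jn},\,j\ge0\}$ to $B_D$. By the Markov property at the successive large indices, there are at least $l$ of them with probability at most $3^{-l}$. Their expected number is thus at most $1/2$. Under $\bbP_*$ each index is large with the same probability, which is therefore at most $1/(2k)$. Hence
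$$
\bbP_*[|S_n|>D]\le\frac n{cD^2}+2\mu_*(E\setminus B_D).
$$
We integrate this bound over $D\ge\max\{D_0,\sqrt{n/c}\}$. Since $\int d_1(\delta_x,\mu_*)\,\mu_*(dx)<+\infty$, we obtain $\bbE_*|S_n|=O(\sqrt n)$. By \eqref{L1} there is $C>0$ such that
\begin{equation}\label{gordin}
\bbE_*|M_n|\le C\sqrt n,\qquad n\ge1 .
\end{equation}

\subsubsection*{Conclusion}
That \eqref{gordin} forces a finite variance is known from \cite{EJ}. We recall the short argument. Burkholder's weak type inequality for the square function \cite[Theorem 3.1]{Bu} states that
$$
\bbP_*\left[Z_1^2+\cdots+Z_n^2>a^2\right]\le\frac3a\,\bbE_*|M_n|,\qquad a>0 .
$$
For $a=6C\sqrt n$ the right side is at most $1/2$. By the ergodic theorem $(Z_1^2+\cdots+Z_n^2)/n\to\sigma^2$ almost surely, also when $\sigma^2=+\infty$. Therefore $\sigma^2\le36C^2$.\qed

\subsection{Proof of Corollary \ref{cor}}
In both cases H2) holds, so by part 2) we only need to examine $\sigma^2$. Since $\psi\in L^2(\mu_*)$,
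\begin{equation}\label{var}
\frac1T\bbE_*S_T^2=2\int_0^T\left(1-\frac tT\right)\la\mu_*,\psi P^t\psi\ra\,dt .
\end{equation}

In case a) all Lipschitz functions belong to $L^2(\mu_*)$. So $\sigma^2<+\infty$, and $S_n-M_n$ is bounded in $L^2(\bbP_*)$. By \eqref{lip} and dominated convergence, \eqref{var} tends to $2\la\mu_*,\psi\chi\ra$. This limit equals $\sigma^2$, because $\bbE_*M_n^2=n\sigma^2$.

In case b) let $K>0$ and $\varphi:=(|\psi|-K)^+$. Then
$$
|\psi P^t\psi|\le K|P^t\psi|+\varphi\,(K+P^t\varphi).
$$
Using \eqref{lip} and the fact that $P^t$ is a contraction of $L^2(\mu_*)$ we get
$$
\la\mu_*,|\psi P^t\psi|\ra\le CKe^{-\gamma t}+\la\mu_*,\psi^21_{\{|\psi|>K\}}\ra .
$$
For $K=e^{\gamma t/2}$ the right side is integrable over $t\ge0$, by the assumption on $\psi$. So \eqref{var} is bounded, $S_T/\sqrt T$ is tight under $\bbP_*$, and part 3) gives $\sigma^2<+\infty$.\qed

\section{An example: proof of Theorem \ref{sharp}}\label{sec6}

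The process constructed below makes rare excursions that are very high and very short. In equilibrium the contribution of each excursion to $S_T$ is cancelled by a simultaneous jump of a slowly relaxing coordinate. Out of equilibrium the two contributions add up for a long time. The excursions are so short that the law of $X_t$ at a fixed time hardly detects the difference.

\subsection{Construction}
Choose $T_1\ge1$ and $T_{j+1}\ge16T_j$ so large that
\begin{equation}\label{Tj}
g(e^{6T_j})\le j^{-3}\sqrt{T_j},\qquad j\ge1 .
\end{equation}
Put
$$
K_j:=j\sqrt{T_j},\qquad\beta_j:=e^{2T_j},\qquad p_j(w):=\min\{1,e^{T_j}w\}.
$$
Let $E:=[0,1]\times\bbR\times\ell^1$, with points $x=(w,z,y)$ and the metric
$$
\rho(x,x'):=|w-w'|+|z-z'|+\|y-y'\|_{\ell^1}.
$$

Let $W$ be a standard Brownian motion. Let $\Pi$ be an independent Poisson process of points $(r,j,q)\in(0,+\infty)\times\{1,2,\ldots\}\times[0,1]$, in which the points of type $j$ have intensity $T_j^{-1}dr\,dq$. Each point carries an independent symmetric sign $\xi=\pm1$. Given a starting point $(w,z,y)$, set $w_t:=e^{-t}w$. To each point attach a second sign $\epsilon$, equal to $1$ if $q<p_j(w_r)$ and to $-1$ otherwise. Define $X_t:=(w_t,z_t,y_t)$, where
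\begin{align*}
z_t&:=e^{-t}z+\int_0^te^{-(t-r)}dW_r+\sum_{r\le t}\xi K_je^{-(t-r)},\\
y_t^j&:=e^{-\beta_jt}y^j+\sum_{r\le t,\ \text{type }j}\epsilon\,\xi K_j\beta_je^{-\beta_j(t-r)} .
\end{align*}
The sums run over the points of $\Pi$. They are finite, because $\sum_jT_j^{-1}<+\infty$. This is a time homogeneous Markov process with right continuous paths, so H0) holds. The observable is the $1$-Lipschitz function
$$
\psi(w,z,y):=z+\sum_jy^j .
$$

\subsection{Verification of H1)}
The points of type $j$ contribute at most $2K_j/T_j=2j/\sqrt{T_j}$ to the expectation of $|z_t|+\|y_t\|_{\ell^1}$. These numbers are summable, so the semigroup preserves $\cP_1$.

Fix $t>0$ and two starting points $x,x'$. We couple the positions $X_t$, $X_t'$ at this one time. Use the same $W$ and $\Pi$ for both processes. At the points where $\epsilon\ne\epsilon'$ and $\beta_je^{-\beta_j(t-r)}>e^{-(t-r)}$, put $\xi':=-\xi$. At all other points put $\xi':=\xi$. This rule depends on $\Pi$ only, so the signs $\xi'$ are again independent and symmetric, given $\Pi$ and $W$.

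A point with $\epsilon=\epsilon'$ adds nothing to $\rho(X_t,X_t')$. A point with $\epsilon\ne\epsilon'$ adds at most
$$
2K_j\min\left\{\beta_je^{-\beta_j(t-r)},e^{-(t-r)}\right\}.
$$
For given $r$ and $j$, the set of $q$ for which $\epsilon\ne\epsilon'$ has length at most $e^{T_j}e^{-r}|w-w'|$. Substituting $v=t-r$ we obtain
\begin{multline*}
\bbE\rho(X_t,X_t')\le e^{-t}\rho(x,x')\\
+e^{-t}|w-w'|\sum_j\frac{2K_je^{T_j}}{T_j}\int_0^\infty\min\left\{\beta_je^{-(\beta_j-1)v},1\right\}dv .
\end{multline*}
The integral equals $(1+2T_j)/(e^{2T_j}-1)$, so the series converges. Hence $\|P^tf\|_L\le\hat ce^{-t}\|f\|_L$ for some $\hat c$ and all Lipschitz $f$. This is H1) with $\gamma=1$.

\subsection{Integrability of the observable}
Start the process at $(0,0,0)$ and fix $k\ge1$. Write $\psi(X_t)=Y+Y'$, where $Y$ comes from $W$ and the points of types $j\le k$, and $Y'$ comes from the remaining points. Uniformly in $t$,
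$$
\bbE Y^2\le1+\sum_{j\le k}j^2(1+\beta_j)\le Ce^{3T_k},\qquad\bbE|Y'|\le\sum_{j>k}\frac{2j}{\sqrt{T_j}}\le\frac{4(k+1)}{\sqrt{T_{k+1}}} .
$$
For $u>0$ we have $(|Y+Y'|-u/2)^+\le Y^2/(2u)+|Y'|$. Let $t\to+\infty$ and use the inequality $|\psi|1_{\{|\psi|\ge u\}}\le2(|\psi|-u/2)^+$. For $e^{6T_k}\le u\le e^{6T_{k+1}}$ this gives
$$
\la\mu_*,|\psi|1_{\{|\psi|\ge u\}}\ra\le\frac C{\sqrt u}+\frac{8(k+1)}{\sqrt{T_{k+1}}} .
$$
We integrate this bound against $dg(u)$ and use \eqref{Tj}. The result is
$$
\la\mu_*,|\psi|g(|\psi|)\ra\le g(e^{6T_1})\la\mu_*,|\psi|\ra+C\int_1^\infty\frac{dg(u)}{\sqrt u}+8\sum_{k\ge2}\frac1{k^2}<+\infty .
$$

\subsection{Behavior of the additive functional}
The random terms in $z_t$ and $y_t$ are centered, so $P^t\psi=e^{-t}z+\sum_je^{-\beta_jt}y^j$. Consequently $v_*=0$, $\chi=z+\sum_jy^j/\beta_j$, and
$$
M_T=W_T+\sum_{r\le T}(1+\epsilon)\,\xi K_j .
$$
The measure $\mu_*$ is concentrated on $\{w=0\}$, where all the signs $\epsilon$ equal $-1$. Thus $M_T=W_T$ under $\bbP_*$, and $\sigma^2=1$. By Section \ref{stationary}, $S_T/\sqrt T$ is asymptotically standard normal under $\bbP_*$.

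Now let $x_0:=(1,0,0)$. For $r\le T_k$ we have $p_k(w_r)=1$, so almost surely $\epsilon=1$ at every point of type $k$ up to time $T_k$. With probability $1/e$ there is exactly one such point. Its sign $\xi$ is independent of all the other terms of $M_{T_k}$, and for at least one of the two values of this sign we have $|M_{T_k}|\ge2K_k$. Hence
$$
\bbP_{x_0}\left[|M_{T_k}|\ge2k\sqrt{T_k}\right]\ge\frac1{2e},\qquad k\ge1 .
$$
By \eqref{L1}, $S_T-M_T$ is bounded in $L^1(\bbP_{x_0})$. Therefore $S_T/\sqrt T$ is not tight under $\bbP_{x_0}$.\qed

\end{document}
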